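\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cO}{\mathcal O}
\newcommand{\IP}{\mathbf P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{subsct}[theorem]{}

\begin{document}

\title{The Poincar\'e problem for smooth invariant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the Poincar\'e problem for smooth varieties of codimension $2$ in
complex $\IP^n$. If $n\ge4$, then the degree of such a variety, invariant
under a foliation of degree $m$ with arbitrary singularities, is bounded in
terms of $n$ and $m$. If $n=3$, then there is no such bound, even when
every singularity of the foliation is nondegenerate and nondicritical. So
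the theorems of Cerveau and Lins Neto and of Carnicer do not extend to
space. We also obtain explicit bounds in higher codimension, and prove that
the smooth leaves of $k$-dimensional foliations admit a bound if and only
if $2k\ge n$.
\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e \cite{P} asked how to recognize whether a foliation of the plane
has a rational first integral, and was led to seek bounds on the degrees of
its algebraic leaves. The question about first integrals has just been
answered by Huang, Liu and Zhang \cite{HLZ}. As to a single leaf, let $d$
be its degree, and $m$ that of the foliation. Cerveau and Lins Neto
\cite{CLN} proved that $d\le m+2$ if the leaf is nodal. Carnicer \cite{C}
proved the same if the leaf contains no dicritical singularity, that is, no
point lying on infinitely many invariant branches. Thus, in the plane, a
large degree requires that both the curve and the foliation be badly
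singular.

Much effort has gone into carrying this principle over to $\IP^n$. Smooth
hypersurfaces were treated by Soares \cite{So1}, and those with normal
crossings by Brunella and Mendes \cite{BM}. In higher codimension, the
bounds in \cite{So2}, \cite{E}, \cite{EK2} and \cite{CE} require more than
mild singularities: the variety must be a complete intersection, or satisfy
cohomological conditions such as being arithmetically Cohen--Macaulay.
Corr\^ea and Jardim \cite{CJ} bounded the sectional genus under a stability
hypothesis on the tangent bundle.

For an arbitrary leaf $C$ of a one-dimensional foliation with singular
locus $S$, Esteves and Kleiman \cite{EK}, Prop.~5.2, found an exact
formula. When $C$ is smooth of genus $g$, it reads
\[
 2g-2=(m-1)d-\deg(C\cap S).\tag{1.1}
\]
They pursued a suggestion of Soares, that a lower bound on $\deg(C\cap S)$
might solve the Poincar\'e problem for smooth $C$. Some hypothesis is
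needed, as smooth monomial curves of every degree are leaves of linear
vector fields; see \cite{E}. But those fields have dicritical
singularities, and so are excluded by Carnicer's hypothesis.

Here we ask when smoothness suffices. We work over $\mathbb C$. Let
$V\subset\IP^n$ be a smooth variety of dimension $k\ge1$, codimension
$c\ge1$ and degree $d$. Assume $V$ is invariant under a Pfaff field of rank
$r$ and degree $m\ge1$, for example, under a foliation of dimension $r$.
Nothing is assumed about the singular locus of the field, except that it
does not contain $V$.

Our Theorems 4.1 and 4.2 assert that
\begin{alignat*}{2}
 d&\le 2\binom kc\bigl(2c(k+m)\bigr)^c&\qquad&\text{if }c\le r,\tag{1.2}\\
 d&\le 1+(km+1)+\dots+(km+1)^c&&\text{if }c\le k-2.\tag{1.3}
\end{alignat*}
Both bounds grow like $m^c$, as do the degrees of invariant complete
intersections. Our Theorem 4.3 asserts that $d$ is bounded in terms of $n$
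and $m$ whenever $c=2$ and $n\ge4$.

All three results come from one inequality on the canonical class of $V$,
Proposition 3.2. It is proved by the Bochner method in a twisted
K\"ahler--Einstein metric. The method is standard, and is close to the one
used by Enoki \cite{En} to prove the semistability of tangent sheaves. We
play the inequality against the self-intersection formula, in the manner of
the boundedness theorems for varieties not of general type due to
Ellingsrud and Peskine \cite{EP}, to Schneider \cite{Sc}, and to Braun,
Ottaviani, Schneider and Schreyer \cite{BOSS}. Theorem 4.3 relies on
estimates from \cite{EP} and \cite{BOSS}.

For $n=3$ the answer is the opposite. Our Theorem 6.2 provides, for each
odd $m\ge3$, foliations of degree $m$ of $\IP^3$ with smooth leaves of
arbitrarily large degree. All their singularities are nondegenerate and
nondicritical, and those on the leaf are hyperbolic. Thus the hypothesis of
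Cerveau and Lins Neto and that of Carnicer, even taken together, give no
bound in space. In particular, none can be extracted from (1.1). For $m=3$,
every even degree $d\ge4$ occurs, always with $\deg(C\cap S)=8$.

The leaves are built from hypergeometric polynomials. Such polynomials were
used before, by Christopher and Llibre \cite{ChL} and by Chavarriga and
Grau \cite{CG}, to produce plane leaves of large degree, which are
necessarily singular. What is added here is a covering that turns the
Riccati equation into a foliation of a smooth quadric, and that lets it
extend to $\IP^3$ with isolated singularities.

Several questions are left unanswered. The cases $c=k-1$ and $c=k$ remain
open when $c>\max(r,2)$. Theorem 6.2 does not cover even $m$. Finally, we
do not solve the problem of recognizing algebraic integrability in
dimension $3$ or more.

Section 2 collects the facts we need about varieties of small codimension.
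Section 3 proves the inequality on the canonical class, and Section 4
derives the bounds on $d$. Section 5 constructs the foliations of the
quadric, and Section 6 extends them to space.

\section{Varieties of small codimension}

\begin{subsct}\emph{The normal bundle.}
Let $V\subset\IP^n$ be a smooth irreducible closed subvariety of dimension
$k\ge1$, codimension $c\ge1$ and degree $d$. Let $H$ be its hyperplane
class, $K$ its canonical class, and $N$ its normal bundle. By the Euler
sequence, $N(-1)$ is globally generated. So the class
\[
 A:=c_1(N(-1))=K+(k+1)H
\]
is nef.

Let $B$ be an ample class. By the Khovanskii--Teissier inequalities
(\cite{La}, Sec.~1.6), the ratios $B^iH^{k-i}/B^{i-1}H^{k-i+1}$ do not
increase with $i$. Hence
\[
 \frac{B^iH^{k-i}}{B^{i-1}H^{k-i+1}}\le\frac{BH^{k-1}}d
 \quad\text{for }1\le i\le k.\tag{2.1.1}
\]
\end{subsct}

\begin{lemma}
Assume $c\le k$, and let $B$ be a nef class on $V$. Then
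\[
 d\,H^cB^{k-c}\le\sum_{i=0}^cA^iH^{c-i}B^{k-c}\le(A+H)^cB^{k-c}.
\]
\end{lemma}

\begin{proof}
The self-intersection formula gives
\[
 d\,H^c=c_c(N)=\sum_{i=0}^c c_i(N(-1))\,H^{c-i}.
\]
Now, $N(-1)$ is the pullback of the universal quotient bundle on a
Grassmannian. There $c_1^i-c_i$ is a nonnegative combination of Schubert
classes, by Pieri's formula. Taking general translates of the Schubert
varieties, we see that $A^i-c_i(N(-1))$ is represented by an effective
cycle. So it has nonnegative degree against any product of nef classes. The
first inequality follows. The second holds since $A$, $H$ and $B$ are nef.
\end{proof}

\begin{subsct}\emph{Codimension two.}
We use the following three known results.

(a) Halphen's bound \cite{GP}: let $C\subset\IP^3$ be a smooth irreducible
curve of degree $d$ and genus $g$, lying on no surface of degree less than
$s$. If $d>s(s-1)$, then
\[
 2g-2\le d^2/s+(s-4)d.
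\]

(b) Roth's lifting theorem (\cite{Ro}; see also \cite{CC}): let $V$ be a
variety of codimension $2$, dimension at least $2$, and degree
$d>\sigma^2+1$. If a general hyperplane section of $V$ lies on a
hypersurface of degree $\sigma$ in the hyperplane, then $V$ lies on a
hypersurface of degree $\sigma$.

(c) For each $\sigma$, there are numbers $\epsilon>0$ and $d_0$ with the
following property. Let $k$ be $2$ or $3$, and let $V\subset\IP^{k+2}$ be a
smooth $k$-fold of degree $d\ge d_0$, lying on a hypersurface of degree at
most $\sigma$. Then
\[
 h^0(K)\ge\epsilon\,d^{k+1}.
\]
Indeed, $(-1)^k\chi(\cO_V)$ is bounded below by a polynomial in $\sqrt d$
of degree $2k+2$, with positive leading coefficient, which depends only on
the least degree of a hypersurface containing $V$. This estimate is proved
in \cite{EP} for $k=2$, and in \cite{BOSS} for $k=3$. Moreover,
$(-1)^k\chi(\cO_V)\le1+h^0(K)$, because $h^1(\cO_V)=0$ when $k=3$ by
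Barth's theorem \cite{Ba}.
\end{subsct}

\section{Pfaff fields}

\begin{subsct}\emph{Invariant varieties.}
A \emph{Pfaff field} of rank $r\ge1$ and degree $m$ on $\IP^n$ is a nonzero
map
\[
 \eta\colon\Omega^r_{\IP^n}\to\cO_{\IP^n}(m-r).
\]
Its zero scheme $S$ is its \emph{singular locus}. A foliation of dimension
$r$ and degree $m$ defines such a field. For $r=1$ the two notions agree,
and $\eta$ is just a section of $T_{\IP^n}(m-1)$. We assume throughout that
$m\ge1$.

Call $V$ \emph{invariant} if $V\not\subseteq S$ and if $\eta|V$ factors
through $\Omega^r_V$. If so, then $r\le k$, and $\eta$ induces a nonzero
section of
\[
 E:=\textstyle\bigwedge^rT_V\otimes\cO_V(m-r).
\]
If also $k=r$, call $V$ a \emph{leaf}.
\end{subsct}

\begin{proposition}
Let $V$ be smooth, and invariant under a Pfaff field of rank $r$ and degree
$m$. Let $a\ge0$ be such that $B:=K+aH$ is ample. Then
\[
 r\,B^k\le k(a+m-r)\,HB^{k-1}.
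\]
\end{proposition}

\begin{proof}
Normalize curvature forms so that they represent Chern classes. Let
$\theta$ be the Fubini--Study form on $V$; it represents $H$. By the
theorem of Aubin \cite{A} and Yau \cite{Y}, there is a K\"ahler form
$\omega$ in the class $B$ such that
\[
 \Ric(\omega)=-\omega+a\theta.
\]
Let $\theta_1,\dots,\theta_k\ge0$ be the eigenvalues of $\theta$ with
respect to $\omega$, and $\tau$ their sum.

Give $E$ the metric induced by $\omega$ and by the Fubini--Study metric.
Let $M$ be its mean curvature, that is, the Hermitian endomorphism of $E$
obtained by taking the $\omega$-trace of the curvature. Since $\omega$ is
K\"ahler, the mean curvature of $T_V$ is the Ricci endomorphism, whose
eigenvalues are the $-1+a\theta_i$. So each eigenvalue of $M$ is the sum of
$(m-r)\tau$ and of $r$ of these numbers, with distinct indices. As $a\ge0$,
it follows that
\[
 M\le -r+(a+m-r)\tau.\tag{3.2.1}
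\]

Let $s$ be a nonzero section of $E$. For $\varepsilon>0$, Bochner's formula
and the Cauchy--Schwarz inequality give
\[
 \tr_\omega\Bigl(\frac{\sqrt{-1}}{2\pi}\,
 \partial\bar\partial\log(|s|^2+\varepsilon)\Bigr)
 \ge-\frac{\langle Ms,s\rangle}{|s|^2+\varepsilon}.
\]
Integrate against $\omega^k$; the left side contributes $0$. Apply (3.2.1),
and let $\varepsilon\to0$. Since $s$ vanishes only on a set of measure
zero, dominated convergence yields
\[
 r\int_V\omega^k\le(a+m-r)\int_V\tau\,\omega^k.
\]
Finally, $\tau\,\omega^k=k\,\theta\wedge\omega^{k-1}$.
\end{proof}

\section{Bounds on the degree}

In the next three theorems, $V\subset\IP^n$ is as in Subsection 2.1, and is
invariant under a Pfaff field of rank $r$ and degree $m$.

\begin{theorem}
If $c\le r$, then $d\le2\binom kc\bigl(2c(k+m)\bigr)^c$.
\end{theorem}

\begin{proof}
Note that $c\le r\le k$. Form the polynomial
\[
 P(t):=(A+tH)^k=\sum_jp_jt^j.
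\]
Its coefficients are nonnegative, and $P'(t)=kH(A+tH)^{k-1}$. For $t>0$,
the class $A+tH$ is ample. So Proposition 3.2, with $a:=k+1+t$, gives
\[
 c\,P(t)\le r\,P(t)\le(t+k+m)\,P'(t).
\]
Take $t:=(2c-1)(k+m)$, and set $B:=A+tH$. Then $tP'(t)\ge(c-\frac12)P(t)$.

Now, $\binom jc\ge j-c+1$ for every $j\ge0$. Hence
\[
 \binom kc t^cH^cB^{k-c}=\sum_j\binom jcp_jt^j
 \ge tP'(t)-(c-1)P(t)\ge\frac12B^k.
\]
On the other hand, $t\ge1$; so Lemma 2.2 gives $d\,H^cB^{k-c}\le B^k$.
Therefore $d\le2\binom kct^c$, and the assertion follows.
\end{proof}

\begin{theorem}
If $c\le k-2$, then $d\le\sum_{i=0}^c(km+1)^i$.
\end{theorem}

\begin{proof}
By Barth's theorem \cite{Ba}, restriction
$H^i(\IP^n,\mathbb Q)\to H^i(V,\mathbb Q)$ is bijective for $i\le k-c$. So
$A$ is numerically equivalent to $\rho H$ for some $\rho\ge0$. Lemma 2.2
yields $d\le\sum_{i=0}^c\rho^i$. It remains to see that $\rho\le km+1$.

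This inequality is clear if $\rho\le k+1$. Otherwise, $K$ is ample, and
Proposition 3.2 applies with $a:=0$. It gives $r(\rho-k-1)\le k(m-r)$;
whence, $\rho\le km/r+1$.
\end{proof}

\begin{theorem}
If $c=2$ and $n\ge4$, then $d$ is bounded in terms of $n$ and $m$ alone.
\end{theorem}

\begin{proof}
Owing to Theorem 4.2, we may assume $k$ is $2$ or $3$. Set
\[
 B:=c_1(N)=A+2H=K+(k+3)H\quad\text{and}\quad b:=k(k+m+2).
\]
Then $B$ is ample and globally generated. Lemma 2.2 and Proposition 3.2
give
\[
 d\,H^2B^{k-2}\le B^k\le b\,HB^{k-1}.\tag{4.3.1}
\]
Hence (2.1.1), with $i:=k-1$, yields $BH^{k-1}\ge d^2/b$.

Let $C$ be the section of $V$ by a general $\IP^3$, and $g$ its genus. By
adjunction, $BH^{k-1}=2g-2+4d$. Thus
\[
 2g-2\ge d^2/b-4d.
\]
We may assume $d>4b^2$. Then the right side exceeds $d^2/(2b)+(2b-4)d$. So,
by 2.3(a), the curve $C$ lies on a surface of degree less than $2b$. By
2.3(b), applied $k-1$ times, $V$ lies on a hypersurface of degree less than
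$2b$. Therefore, by 2.3(c), there are $\epsilon>0$ and $d_0$, depending
only on $b$, such that
\[
 h^0(K)\ge\epsilon\,d^{k+1}\quad\text{if }d\ge d_0.\tag{4.3.2}
\]

Let's now bound $h^0(K)$ from above. Since $2g-2\le d(d-3)$, we have
$BH^{k-1}\le d(d+1)$. So (2.1.1) gives $HB^{k-1}\le d(d+1)^{k-1}$. Next,
$|B|$ maps $V$ finitely onto a nondegenerate $k$-fold of degree at most
$B^k$; hence $h^0(B)\le B^k+k$. Since $B-K$ is effective, (4.3.1) now
yields
\[
 h^0(K)\le h^0(B)\le b\,d(d+1)^{k-1}+k.
\]
The right side has degree $k$ in $d$. So (4.3.2) bounds $d$.
\end{proof}

\begin{subsct}\emph{Examples.}
First, let $V$ be a smooth complete intersection $f_1=\dots=f_c=0$ with
each $f_i$ of degree $\delta\ge2$, and let $r\le k$. Contract a general
constant $(c+r)$-vector with $df_1\wedge\dots\wedge df_c$. The result is a
Pfaff field of rank $r$ and degree $m:=c(\delta-1)$, under which $V$ is
invariant. Here $d=(1+m/c)^c$. So the exponent of $m$ in Theorems 4.1 and
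4.2 cannot be lowered.

Next, suppose $c>k$. Embed $\IP^1\times\IP^k$ in
$\IP^{2k+1}\subseteq\IP^n$ by the Segre map, and form its hypersurface
\[
 V_j:\ x_0^jy_0=x_1^jy_1.
\]
Then $V_j$ is smooth of degree $j+k$. It is the closure of an orbit of a
$k$-dimensional torus acting linearly on $\IP^n$. For $r\le k$, a subtorus
of dimension $r$ defines a foliation of dimension $r$ and degree at most
$r$, under which $V_j$ is invariant. So no bound exists when $c>k$. These
examples extend the monomial curves of \cite{E}.
\end{subsct}

\begin{corollary}
Let $1\le k<n$. The degrees of the smooth leaves of the $k$-dimensional
foliations of $\IP^n$ are bounded in terms of $n$ and the degree of the
foliation if and only if $2k\ge n$.
\end{corollary}

\begin{proof}
Apply Theorem 4.1 with $r:=k$, and the second example above.
\end{proof}

\section{Foliations of the quadric}

\begin{subsct}\emph{Singularities.}
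From now on, foliations are one-dimensional. Consider a zero of a vector
field, and the eigenvalues $\lambda_1,\lambda_2,\dots$ of the linear part.
Call the zero \emph{simple} if every $\lambda_i$ is nonzero and if, for
$i\ne i'$, the ratio $\lambda_i/\lambda_{i'}$ is never a positive rational
number. Call it \emph{hyperbolic} if, moreover, no such ratio is real.

A simple zero is nondicritical. Indeed, in Poincar\'e--Dulac coordinates,
the orders of the coordinates that do not vanish identically on an
invariant branch are proportional to the corresponding eigenvalues. So
every invariant branch is one of the formal axes.
\end{subsct}

\begin{subsct}\emph{A Riccati equation.}
Fix an integer $j\ge1$, and complex numbers $p,q$ such that none of $p$,
$q$ and $p-q$ is real. On $Z:=\IP^1\times\IP^1$, with affine coordinates
$t,u$, set
\[
 v_0:=t(1-t)\frac\partial{\partial t}+R\,\frac\partial{\partial u}
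 \quad\text{where}\quad R:=t(u-j)(u+p)-u(u+q).
\]
Since $R$ is quadratic in $u$, the field is regular along $u=\infty$. With
$s:=1/t$, we have
\[
 s\,v_0=s(1-s)\frac\partial{\partial s}
 +\bigl((u-j)(u+p)-su(u+q)\bigr)\frac\partial{\partial u}.
\]
So $v_0$ is a section of $T_Z\otimes\cO_Z(1,0)$.

The zeros of $v_0$ lie on the three invariant lines $t=0,1,\infty$, two on
each. The ratios of the eigenvalues there are, respectively,
\[
 \pm q,\qquad\pm(p-q-j),\qquad\pm(p+j).
\]
Thus all six zeros are hyperbolic.
\end{subsct}

\begin{lemma}
There is a rational function $f(t)$ of degree $j$, with $f(0)=0$ and
$f(\infty)=j$, whose graph is invariant under $v_0$.
\end{lemma}

\begin{proof}
Define $F:=\sum a_it^i$ by $a_0:=1$ and
\[
 (i+1)(i+1+q)\,a_{i+1}=(i-j)(i+p)\,a_i.
\]
Then $F$ is a polynomial of degree exactly $j$. With $D:=t\,d/dt$, it
satisfies the hypergeometric equation
\[
 D(D+q)F=t(D-j)(D+p)F.
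\]
Set $f:=DF/F$. Then $f(0)=0$ and $f(\infty)=j$. Since $D^2F/F=Df+f^2$, the
equation becomes
\[
 t(1-t)f'=R(t,f).\tag{5.3.1}
\]
So the graph of $f$ is invariant.

Suppose $F$ vanishes to order $\nu\ge1$ at $t=1$. Comparing the residues at
$t=1$ of the two sides of (5.3.1), we get $\nu=\nu^2+(p-q-j)\nu$. But $p-q$
is not real. So $F(1)\ne0$. Also $F(0)\ne0$. Thus the roots of $F$ are
ordinary points of its second-order equation, and so are simple. Therefore
$f$ has exactly $j$ poles, all simple.
\end{proof}

\begin{proposition}
Let $m\ge3$ be odd, $e:=(m+1)/2$, and $j\ge1$. Set
$Y:=\IP^1\times\IP^1$. Then there are a section $v$ of
$T_Y\otimes\cO_Y(m-1,m-1)$ and a smooth irreducible invariant curve $C$ of
bidegree $(j(m-1),\,e)$ with the following properties:
\begin{enumerate}
\item each zero of $v$ either is hyperbolic or has two nonzero opposite
 eigenvalues;
\item exactly $(m+1)^2/2$ zeros lie on $C$, and they are all hyperbolic.
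\end{enumerate}
\end{proposition}

\begin{proof}
Call $u_0\in\mathbb C$ \emph{admissible} if it is not a critical value of
$f$, and if $R(t,u_0)$ has degree $1$ in $t$ and its root
\[
 t_0=\frac{u_0(u_0+q)}{(u_0-j)(u_0+p)}
\]
is neither $0$ nor $1$. All but finitely many $u_0$ are admissible; $0$ and
$j$ are not. If $u_0$ is admissible, then the line $u=u_0$ is transverse to
$v_0$ except at $(t_0,u_0)$, and contains no zero of $v_0$.

Take a map $\varphi\colon\IP^1\to\IP^1$ of degree $e$ whose critical points
are simple. There are $2e-2=m-1$ of them. After composing $\varphi$ with a
general automorphism of the target, we may assume its critical values are
admissible. Define
\[
 \pi\colon Y\to Z\quad\text{by}\quad\pi(x,y):=(x^{m-1},\varphi(y)).
\]

Since $t\,\partial/\partial t$ lifts to
$(m-1)^{-1}x\,\partial/\partial x$, the lift of $v_0$, as a rational
section of $T_Y\otimes\cO_Y(m-1,0)$, has no pole along $x=0$ or $x=\infty$.
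Its only poles are simple ones along the $m-1$ horizontal lines on which
$\varphi$ ramifies. Multiply it by the equation of these lines. We get a
section $v$ of $T_Y\otimes\cO_Y(m-1,m-1)$.

Off these lines, the zeros of $v$ are the points over the zeros of $v_0$.
The ratio of the eigenvalues is unchanged over $t=1$, and is changed by a
factor of $m-1$ over $t=0,\infty$. So these zeros are hyperbolic.

Near one of the lines, take a coordinate $z$ such that
$\varphi=u_0+z^2$. On the line, $v$ vanishes only over $(t_0,u_0)$. There
$t$ and $z$ are local coordinates, and $v$ is a unit multiple of
\[
 2z\,t(1-t)\frac\partial{\partial t}
 +R(t,u_0+z^2)\frac\partial{\partial z}.
\]
The linear part of this field is
$\alpha z\,\partial/\partial t+\beta(t-t_0)\,\partial/\partial z$ with
$\alpha\beta\ne0$. Its eigenvalues are $\pm\sqrt{\alpha\beta}$. Thus (1)
holds.

Let $C$ be the preimage of the graph of $f$; so
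\[
 C:\ \varphi(y)=f(x^{m-1}).
\]
Then $C$ is invariant, and has the asserted bidegree. At a singular point
of $C$, the common value of the two sides would be a critical value of
both. But each critical value of $f(x^{m-1})$ is $0$, $j$, or a critical
value of $f$, and so is not admissible. Hence $C$ is smooth. Being ample,
$C$ is connected, so irreducible.

By (5.3.1), if the graph of $f$ contained a point $(t_0,u_0)$ as above,
then $f'(t_0)=0$, contrary to admissibility. So the zeros of $v$ on $C$ lie
over zeros of $v_0$, and are hyperbolic. The graph meets each of the
invariant lines $t=0,1,\infty$ transversally in one point, which must be a
zero of $v_0$. These three points have $e$, $(m-1)e$ and $e$ preimages.
Thus (2) holds.
\end{proof}

\section{Space curves}

\begin{lemma}
Let $Y\subset\IP^3$ be a smooth quadric, and $m\ge3$. Let $v$ be a section
of $T_Y(m-1)$ whose zeros are simple. Then $v$ extends to a section of
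$T_{\IP^3}(m-1)$ whose zeros are simple, and are hyperbolic except at the
nonhyperbolic zeros of $v$.
\end{lemma}

\begin{proof}
Say $Y:Q=0$. By the Euler sequence, $H^1(T_{\IP^3}(m-3))=0$. So $v$ extends
to a section $v_1$ of $T_{\IP^3}(m-1)$. Consider the extensions
\[
 v_w:=v_1+Qw\quad\text{for}\quad w\in W:=H^0(T_{\IP^3}(m-3)).
\]
As $m\ge3$, the sections in $W$ realize every $1$-jet at every point of
$\IP^3$.

The zeros of $v_w$ on $Y$ are those of $v$, and are finite in number. At
such a zero $P$, two of the eigenvalues are those of $v$. The third is the
eigenvalue on the normal line of $Y$. It differs from the corresponding
eigenvalue of $v_1$ by $dQ_P(w(P))$, a nonzero linear function of $w$. So,
for almost all $w$, it is not a real multiple of either of the other two.

Next, take $P\notin Y$. The map sending $w$ to the $1$-jet of $v_w$ at $P$
is affine and surjective. The jets of vector fields having a nonhyperbolic
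zero at $P$ form a semialgebraic set of real codimension at least $7$. But
$P$ varies in a manifold of real dimension $6$. Hence the $w$ for which
$v_w$ has a nonhyperbolic zero off $Y$ form a set of measure zero. Thus
almost every $w$ will do.
\end{proof}

\begin{theorem}
Let $m\ge3$ be odd, and $j\ge1$. Then $\IP^3$ has a foliation of degree $m$
whose singularities are all simple, and which has a smooth irreducible leaf
$C$ of degree
\[
 d=j(m-1)+(m+1)/2.
\]
Exactly $(m+1)^2/2$ of the singularities lie on $C$, and they are all
hyperbolic.
\end{theorem}

\begin{proof}
Take $Y$, $v$ and $C$ from Proposition 5.4, and embed $Y$ in $\IP^3$ by
$\cO_Y(1,1)$. Then $C$ has the asserted degree, and $v$ is a section of
$T_Y(m-1)$ with simple zeros. Extend $v$ by Lemma 6.1. The extension is
tangent to $C$, and its zeros on $C$ are those of $v$.
\end{proof}

\begin{corollary}
Let $n\ge3$. The degrees of the smooth subvarieties of codimension $2$ of
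$\IP^n$ that are invariant under a one-dimensional foliation are bounded in
terms of $n$ and the degree of the foliation if and only if $n\ge4$. The
same is true if only foliations with simple singularities are considered.
\end{corollary}

\begin{proof}
Combine Theorems 4.3 and 6.2.
\end{proof}

\begin{subsct}\emph{The genus and the eigenvalues.}
The curve $C$ of Theorem 6.2 has genus $g=(j(m-1)-1)(m-1)/2$. So
\[
 2g-2=(m-1)d-(m+1)^2/2,
\]
in agreement with (1.1). The genus absorbs all the growth of the degree.
Locally, this growth shows only in the ratios $p+j$ and $p-q-j$ of
Subsection 5.2. Some ratio has to grow, since the degree of the normal
bundle of $C$ is a sum of ratios of eigenvalues at the points of $C\cap S$;
see \cite{LS}. So in $\IP^3$, unlike in the plane, a bound on the degree of
a smooth nondicritical leaf must take the size of these ratios into
account.
\end{subsct}

\end{document}
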